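\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\f}{\frac}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\pp}{\mathsf p}
\newcommand{\vk}{\varkappa}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp thresholds for the hyperbolic Navier-Stokes system]
{Sharp Gevrey thresholds for the hyperbolic Navier-Stokes system in a thin strip with small relaxation time}
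\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the 2-D hyperbolic Navier-Stokes system with relaxation time $\eta\in[0,1]$ in a strip of width $\e\le1$ with no-slip walls. For every Gevrey index $\sigma\ge1$ and all $(\e,\eta)$, we determine, up to a constant factor, the largest size $\delta_\sigma(\e,\eta)$ of the data for which the rescaled solutions obey a uniform global estimate. Data of size $c\delta_\sigma$ generate global solutions which decay exponentially in time. Some data of size $C\delta_\sigma$ are amplified in a short time by an exponentially large factor. Paicu and Zhang proved the first statement for $\eta=1$, $\sigma=2$, and left aside the case $\eta\to0$. We also justify the hydrostatic approximation uniformly in $\eta$, and the joint limit $(\e,\eta)\to0$ for analytic data.
\end{abstract}

\maketitle

\section{Introduction}

If the stress in a viscous incompressible fluid obeys Cattaneo's delayed law \cite{Cat}, and the time derivative of the convection term is discarded, the velocity solves the hyperbolic Navier-Stokes system
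\begin{equation}\label{HNS}
\eta\p_t^2U+\p_tU+U\cdot\nabla U-\nu\Delta U+\nabla P=0,\qquad \operatorname{div}U=0 .
\end{equation}
Here $\eta$ is the relaxation time, which is a small parameter. The same system arises from a relaxation of the Euler equations. We refer to \cite{BNP,PR} for its well-posedness at fixed viscosity.

We study \eqref{HNS} in $\R\times(0,\e)$ with $\nu=\e^2$. We look for $U$ in the form $(u,\e v)(t,x,y/\e)$ and set $\cD=\eta\p_t^2+\p_t$. This gives, in $\R\times(0,1)$,
\begin{equation}\label{S}
\left\{\begin{aligned}
&\cD u+u\p_xu+v\p_yu-\e^2\p_x^2u-\p_y^2u+\p_xp=0,\\
&\e^2\bigl(\cD v+u\p_xv+v\p_yv-\e^2\p_x^2v-\p_y^2v\bigr)+\p_yp=0,\\
&\p_xu+\p_yv=0,\qquad (u,v)|_{y=0,1}=0,\qquad \textstyle\int_0^1u\,dy=0 .
\end{aligned}\right.
\end{equation}
We prescribe $(u,v)$ at $t=0$, and also $\p_t(u,v)$ if $\eta>0$. All values $(\e,\eta)\in[0,1]^2$ are allowed. The case $\e=0$ is the hyperbolic Prandtl system, and the case $\e=\eta=0$ is the hydrostatic Navier-Stokes system.

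The term $v\p_yu$ costs one horizontal derivative in estimates that are uniform in $\e$. For $\eta=0$, Paicu, Zhang and Zhang \cite{PZZ} obtained uniform global bounds and the hydrostatic limit for small analytic data. Renardy \cite{Ren} showed that the limit system has instabilities whose growth rate is proportional to the frequency. For $\eta=1$, the analytic theory is due to Aarach \cite{Aar}. Paicu and Zhang \cite{PZ} proved that small data of Gevrey class $2$ suffice when $\eta=1$, and they singled out $\eta\to0$ as a separate problem. Li and Yang \cite{LY} extended their results to three dimensions, again with $\eta=1$. For a quasi-linear hydrostatic model without boundary, Li, Paicu and Zhang \cite{LPZ} treated the limit $\eta\to0$ for data analytic in both variables. Linear instabilities of related hyperbolic models are studied in \cite{DKS,RZ}. Finally, for slowly varying solutions of the classical Navier-Stokes system in $\R^3$, Paicu and Z.~Zhang \cite{PZf} found that a factor $\e^{1/2}$ in the amplitude allows one to replace analyticity by Gevrey $2$ regularity.

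Our aim is to find, for each Gevrey class and each $(\e,\eta)$, how large the data may be in a uniform estimate such as that of \cite{PZ}. Let $W=(u,\e v)$, and let $\widehat W$ be its Fourier transform in $x$. We define
\begin{gather*}
\cE[W](t,\xi)=\Bigl(\eta\|\p_t\widehat W\|_{L^2_y}^2+\|\p_y\widehat W\|_{L^2_y}^2+\e^2\xi^2\|\widehat W\|_{L^2_y}^2\Bigr)^{\f12},\\
\|f\|_{\cB}=\sum_{j\in\mathbb Z}2^{\f j2}\|f\|_{L^2(2^j\le|\xi|<2^{j+1})}.
\end{gather*}
Thus $\|\cE[W](t)\|_\cB$ is the energy in the Besov space $\cB^{\f12}$ of \cite{PZ}. Given $\sigma\ge1$, we measure the data and the solution by
\[
\fH_a(W)=\bigl\|e^{a|\xi|^{1/\sigma}}\cE[W](0)\bigr\|_\cB,\qquad
{\rm E}_b(W)=\Bigl\|e^{b|\xi|^{1/\sigma}}\sup_{t\ge0}e^{\f t4}\cE[W](t)\Bigr\|_\cB .
\]
The threshold is $\delta_\sigma(\e,\eta)=\max(\delta^{\rm h},\delta^{\rm p})$, where
\[
\delta^{\rm h}=\begin{cases}\eta^{\sigma-1},&1\le\sigma\le2,\\
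\eta^{\f{\sigma}{2\sigma-2}}\,\e^{\f{\sigma-2}{\sigma-1}},&\sigma\ge2,\end{cases}
\qquad\quad
\delta^{\rm p}=\min\Bigl(\e^{1-\f1\sigma},\f{\e}{\sqrt\eta}\Bigr).
\]
Here $0^0=1$ and $1/0=\infty$, and we put $\delta^{\rm p}=0$ if $\e=0$. For $\e,\eta>0$ this means
\begin{equation}\label{diagram}
\delta_\sigma(\e,\eta)=\begin{cases}
\delta^{\rm h}&\text{if }\ \e\le\eta^{\sigma-\f12},\\
\e\,\eta^{-\f12}&\text{if }\ \eta^{\sigma-\f12}\le\e\le\eta^{\f\sigma2},\\
\e^{1-\f1\sigma}&\text{if }\ \e\ge\eta^{\f\sigma2}.
\end{cases}
\end{equation}
We also put $\Gamma=\e^{-1/\sigma}$ if $\sigma\ge2$, and $\Gamma=\min(\e^{-1/\sigma},\eta^{-1})$ if $\sigma<2$.

Our main result reads as follows.

\begin{thm}\label{th1}
Let $1\le\sigma<\infty$ and $0<b<a$.
\begin{enumerate}
\item There exist $c,C>0$, depending only on $(\sigma,a,b)$, with the following property. For all $(\e,\eta)\in[0,1]^2$ and all data with $\fH_a(W)\le c\,\delta_\sigma(\e,\eta)$, the system \eqref{S} has exactly one global solution such that
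\begin{equation}\label{bound}
{\rm E}_b(W)\le C\,\fH_a(W).
\end{equation}
\item For every $M\ge1$ there exists $C_M$, depending only on $(M,\sigma,a)$, with the following property. For all $\e\in(0,1]$ and $\eta\in[0,1]$, there are a global solution of \eqref{S} and a time $T\le1/M$ such that
\begin{equation}\label{inflate}
0<\fH_a(W)\le C_M\,\delta_\sigma(\e,\eta)\quad\text{and}\quad
\|\cE[W](T)\|_\cB\ge e^{M\Gamma}\,\fH_a(W).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
Since $\delta_2(\e,1)=1$, the case $\sigma=2$, $\eta=1$ of part (1) gives Theorem~1.1(1) and Theorem~1.2 of \cite{PZ}, up to an arbitrarily small loss of radius. In Gevrey class $2$ and for general $\eta$, the threshold is $\max\bigl(\eta,\min(\e^{1/2},\e\eta^{-1/2})\bigr)$. For $\eta=1$ and $\sigma>2$ it is $\e^{(\sigma-2)/(\sigma-1)}$. It is independent of both parameters exactly when $\sigma=1$.
\end{rmk}

\begin{rmk}
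The norm of the solution in \eqref{inflate} carries no Gevrey weight, so \eqref{bound} fails above the threshold even for $b=0$. The data in part (2) have compact spectrum in $x$ and are spread over a long interval. They are the sum of an almost parallel flow and a wave packet of small amplitude. We make no claim of blow-up, which is impossible when $\eta=0<\e$.

The proof of part (2) also applies to $\e=0$, $\eta>0$, $\sigma\le2$, with $\Gamma=1/\eta$; use choice (c) in Section \ref{sec4}. If the data carry no Gevrey weight, the threshold is $\e$. To see this, take $\delta=\e$ and $b=0$ in Proposition \ref{prop21}, and $1/\sigma=0$ in choice (a) of Section \ref{sec4}.
\end{rmk}

The second result justifies the hydrostatic approximation uniformly in the relaxation time. Its smallness condition is $\inf_\e\delta_\sigma(\e,\eta)=\eta^{\sigma-1}$.

\begin{thm}\label{th2}
Let $1\le\sigma\le2$ and $0<b<a$. There exist $c,C>0$, independent of $(\e,\eta)\in[0,1]^2$, for which the following holds. Consider data for \eqref{S} with parameters $(\e,\eta)$ and $(0,\eta)$, whose respective norms $\fH_a$, denoted by $\fH^\e$ and $\fH^0$, are at most $c\,\eta^{\sigma-1}$. Let $(u^{\e,\eta},v^{\e,\eta})$ and $(u^{0,\eta},v^{0,\eta})$ be the solutions.
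\begin{enumerate}
\item The error $w=\bigl(u^{\e,\eta}-u^{0,\eta},\e(v^{\e,\eta}-v^{0,\eta})\bigr)$ satisfies
\[
{\rm E}_b(w)\le C\bigl(\fH_a(w)+\e^2\fH^0\bigr).
\]
\item Let $\sigma=1$, and let $u^{0,0}$ solve the hydrostatic Navier-Stokes system with datum $u^{0,\eta}|_{t=0}$. Then
\[
\Bigl\|e^{b|\xi|}\sup_{t\ge0}e^{\f t4}\|\widehat u^{\e,\eta}-\widehat u^{0,0}\|_{L^2_y}\Bigr\|_\cB
\le C\bigl(\fH_a(w)+(\e^2+\sqrt\eta)\,\fH^0\bigr).
\]
\end{enumerate}
\end{thm}

No relation between $\e$ and $\eta$ is assumed. In contrast with \cite{PZ,LY}, the data need no vertical regularity beyond finite energy.

\medskip
The paper is organized as follows. In Section \ref{sec2} we reach the size $\delta^{\rm h}$. We use a time-dependent Fourier weight, as in \cite{Ch,CGP,PZ}, with a phase adapted to $(\e,\eta)$ and to the size of the data.

In Section \ref{sec3} we reach the size $\delta^{\rm p}$. There the fluid is slower than the waves, and the cancellation in the transport term can be used.

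Section \ref{sec4} proves part (2) of Theorem \ref{th1}. For waves longer than the width of the strip, we start from the inviscid hydrostatic instability used in \cite{Ren}. For shorter waves, we first prove growth around a shear flow of imaginary amplitude. We then return to real flows by subharmonicity, in the spirit of Herman \cite{Her}.

Section \ref{sec5} proves Theorem \ref{th2}. Elementary facts on the functional framework are gathered in Appendix \ref{appA}, and a perturbation lemma is proved in Appendix \ref{appB}.

\medskip
We close with some notation. We always write $s=1/\sigma$. The Fourier transform is normalized by $f=\int e^{ix\xi}\widehat f\,d\xi$. From now on we work on the Fourier side and omit the hats on the unknowns. We denote by $|\cdot|_0$ and $(\cdot|\cdot)$ the norm and inner product of $L^2(0,1)$, and by $*$ the convolution in $\xi$. The relation $f\lesssim g$ means $f\le Cg$ with $C$ independent of $\e$ and $\eta$.

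\section{Global well-posedness of the system \eqref{S} in the hyperbolic regime}\label{sec2}

For $\alpha\in\R$, let $J\phi=(\phi',-i\alpha\phi)$ and $H=JH^1_0(0,1)\subset L^2(0,1)^2$. Let $P$ be the orthogonal projection onto $H$. Let $A$ be the self-adjoint operator in $H$ associated with the form
\[
|W|_1^2=|\p_yW|_0^2+\alpha^2|W|_0^2,\qquad W\in JH_0^2(0,1).
\]
It has compact resolvent, and $A\ge\pi^2+\alpha^2$. We take $\alpha=\e\xi$. Then $W=J\psi$, where $\psi$ is the stream function, $u=\p_y\psi$ and $v=-i\xi\psi$. The system \eqref{S} is equivalent to
\begin{equation}\label{abs}
\cD W+AW=-PN(W,W),\qquad N(W,\widetilde W)=u*(i\xi\widetilde W)+v*\p_y\widetilde W .
\end{equation}
Solutions are real in the physical variables. For almost every $\xi$ they are finite energy solutions of \eqref{abs}, that is, $W\in C_t(JH^2_0)$, $\p_tW\in L^2_{\rm loc}(H)$ and $\eta\p_tW\in C_t(H)$. Since $\|W\|_{L^\infty_y}\le|W|_1$ and $\|v\|_{L^\infty_y}\le|\xi||W|_0$, we have
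\begin{equation}\label{bil}
|N(W,\widetilde W)|_0\le|W|_1*\bigl(|\xi||\widetilde W|_0\bigr)+\bigl(|\xi||W|_0\bigr)*|\widetilde W|_1 .
\end{equation}

Let $\delta>0$ and $b\ge0$ be arbitrary. We define $\Lambda(\xi)\ge0$ by
\begin{equation}\label{Lam}
\eta\Lambda^2+\Lambda=m(\xi),\qquad m(\xi)=\min\bigl(\delta|\xi|,\delta^2\e^{-2}\bigr).
\end{equation}
It is a concave nondecreasing function of $|\xi|$, hence it is subadditive. Moreover
\begin{equation}\label{Lam2}
\tfrac12\min\bigl(m,\sqrt{m/\eta}\bigr)\le\Lambda\le\min\bigl(m,\sqrt{m/\eta}\bigr).
\end{equation}
Put $\Phi=\f t4+e^{-t/8}\Lambda+b|\xi|^s$ and $g=\f18e^{-t/8}\Lambda$. On a time interval $[0,T)$, $T\le\infty$, we define two functions of $\xi$:
\[
\{F\}=\Bigl(\int_0^T\f{e^{2\Phi}|F|_0^2}{1+\eta g}\,dt\Bigr)^{\f12},\qquad
[W]=\sup_{t<T}e^\Phi\cE[W]+\delta|\xi|\,\{e^{-\f t4}W\}.
\]

\begin{prop}\label{prop21}
There are absolute constants $c_0,c_1,C>0$ with the following properties.
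\begin{enumerate}
\item Let $h_0=e^{2\Lambda+b|\xi|^s}\cE[W](0)$ satisfy $\|h_0\|_{L^1}\le c_0\delta$. Then \eqref{abs} has a global solution with $\|[W]\|_{X}\le C\|h_0\|_X$ for $X=L^1$ and $X=\cB$.
\item Let $W$ solve \eqref{abs} on $[0,T)$, and let $\widetilde W$ solve it with an additional force $F$. If $\|[W]+[\widetilde W]\|_{L^1}\le c_1\delta$ and $\|[W]+[\widetilde W]\|_{\cB}\le K\delta$, then
\[
\|[W-\widetilde W]\|_\cB\le C(1+K)\bigl\|e^{2\Lambda+b|\xi|^s}\cE[W-\widetilde W](0)+\{F\}\bigr\|_\cB .
\]
\item Every $W$ satisfies $[W]\le Ce^{2\Lambda+b|\xi|^s}\sup_{t<T}e^{t/4}\cE[W]$.
\end{enumerate}
\end{prop}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{th1}, part (1), when $\delta_\sigma=\delta^{\rm h}$]
We may assume $\delta^{\rm h}>0$. If $s\ge\f12$, then \eqref{Lam2} gives
\[
\Lambda\le m^{2s-1}(m/\eta)^{1-s}\le(\delta/\delta^{\rm h})^s|\xi|^s .
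\]
If $s\le\f12$, then $m\le(\delta|\xi|)^{2s}(\delta/\e)^{2-4s}$, and so
\[
\Lambda\le\sqrt{m/\eta}\le(\delta/\delta^{\rm h})^{1-s}|\xi|^s .
\]
We take $\delta=c'\delta^{\rm h}$ with $c'$ so small that $2\Lambda\le\min(b,a-b)|\xi|^s$. For $c$ small, Proposition \ref{prop21}(1) and \eqref{alg} give a solution satisfying \eqref{bound}. By part (3) of the proposition, any two solutions satisfying \eqref{bound} fulfil the assumptions of part (2), both parts being applied with $b=0$. Hence they coincide.
\end{proof}

The proposition rests on a linear estimate at fixed frequency. Let $W^\sharp$ be the spectral projection of $W$ on $\{A\le1/\eta\}$, and let $W^\flat=W-W^\sharp$. When $\eta=0$, terms containing $W^\flat$ are absent.

\begin{lem}\label{lem21}
Let $\cD W+AW=F$ on $[0,T)$, and write $\cE=\cE[W]$.
\begin{enumerate}
\item Let $g(t)\ge0$ be smooth and nonincreasing. Put $q=g(1+\eta g)$ and $\mathsf m=\exp\bigl(\f t2-2\int_0^tg\bigr)$. Then
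\[
\sup_t\mathsf m\,\cE^2+\int_0^T\mathsf m\,g\bigl(|W|_1^2+q|W|_0^2\bigr)dt
\lesssim(1+q(0))\,\cE(0)^2+\int_0^T\f{\mathsf m|F|_0^2}{1+\eta g}\,dt .
\]
\item Let $Y=\cE(0)+\|e^{t/4}F\|_{L^2(0,T;H)}$. Then
\[
\sup_te^{\f t2}\cE^2+\int_0^Te^{\f t2}\bigl(|\p_tW|_0^2+|W|_1^2+|AW^\sharp|_0^2+\eta^{-1}|W^\flat|_1^2\bigr)dt\lesssim Y^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop21}]
For $g=\f18e^{-t/8}\Lambda$, the definition \eqref{Lam} gives $q\ge e^{-t/4}m/64$. Considering each of the two possible values of $m$, we find $\delta^2\xi^2e^{-t/2}\lesssim q(q+\e^2\xi^2)$. Therefore
\begin{equation}\label{gain}
\f{\delta^2\xi^2e^{-t/2}}{1+\eta g}|W|_0^2\lesssim g\bigl(|W|_1^2+q|W|_0^2\bigr).
\end{equation}
Since $\int_0^\infty g\,dt=\Lambda$ and $1+q\le(1+\Lambda)^2$, this proves part (3). Together with Lemma \ref{lem21}(1), it also shows that
\begin{equation}\label{lin}
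[W]\lesssim e^{2\Lambda+b|\xi|^s}\cE[W](0)+\{\cD W+AW\}.
\end{equation}

Next, for $\xi=\xi_1+\xi_2$ we have
\[
\f{e^{\Phi(t,\xi)}}{\sqrt{1+\eta g(t,\xi)}}\le e^{-\f t4}\f{e^{\Phi(t,\xi_1)}}{\sqrt{1+\eta g(t,\xi_1)}}\,e^{\Phi(t,\xi_2)} .
\]
If $|\xi|\ge|\xi_1|$, this follows from subadditivity. If $|\xi|\le|\xi_1|$, it follows from the monotonicity of $x\mapsto e^x(1+\eta x/8)^{-1/2}$ on $\R^+$. We apply it to each term of \eqref{bil}, with $\xi_1$ the frequency of the factor measured in $|\cdot|_0$. Minkowski's inequality yields
\begin{equation}\label{nl}
\{N(W,\widetilde W)\}\le2\delta^{-1}[W]*[\widetilde W].
\end{equation}
By \eqref{lin} and \eqref{nl}, the Picard map of \eqref{abs} is a contraction of the ball $\|[W]\|_{L^1}\le C\|h_0\|_{L^1}$ when $c_0$ is small. By \eqref{alg}, the iterates also satisfy $\|[W]\|_\cB\le C\|h_0\|_\cB$, and Fatou's lemma gives part (1).

For part (2), let $d=[W-\widetilde W]$, and let $d_0$ be the function on the right of the claimed estimate. Then $d\lesssim d_0+\delta^{-1}([W]+[\widetilde W])*d$. Taking $L^1$ norms gives $\|d\|_{L^1}\lesssim\|d_0\|_{L^1}$. Taking $\cB$ norms and using \eqref{alg} gives the claim.
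\end{proof}

\begin{proof}[Proof of Lemma \ref{lem21}]
It suffices to treat finite sums of eigenfunctions of $A$. The function $Z=e^{t/4}W$ solves
\[
\eta Z''+\beta Z'+\widetilde AZ=\widetilde F,\qquad \beta=1-\tfrac\eta2,\quad\widetilde A=A-\tfrac14+\tfrac\eta{16},\quad \widetilde F=e^{\f t4}F .
\]
Here $\beta\ge\f12$ and $\f12A\le\widetilde A\le A$. Put $\mathcal F=\eta|Z'|_0^2+(\widetilde AZ|Z)+\f q2|Z|_0^2$. Since $q'\le0$,
\[
\tfrac12\mathcal F'-g\mathcal F\le-\tfrac12(1+\eta g)|Z'|_0^2-g(\widetilde AZ|Z)-\tfrac12gq|Z|_0^2+|\widetilde F|_0|Z'|_0+\tfrac12q|Z|_0|Z'|_0 .
\]
The last term is at most $\f14(1+\eta g)|Z'|_0^2+\f14gq|Z|_0^2$. Hence
\[
\tfrac12\mathcal F'-g\mathcal F+\tfrac18|Z'|_0^2+g(\widetilde AZ|Z)+\tfrac14gq|Z|_0^2\le\f{2|\widetilde F|_0^2}{1+\eta g}.
\]
We multiply by $\exp(-2\int_0^tg)$ and integrate to obtain part (1).

For $g=0$, the same inequality gives $\sup\mathcal F+\int|Z'|_0^2\lesssim Y^2$. Let $\Theta=\min(A,1/\eta)$. Testing the equation with $\Theta Z$, we get
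\[
\int_0^t(\widetilde AZ|\Theta Z)=\eta\int_0^t(Z'|\Theta Z')-\eta\re(Z'|\Theta Z)\Big|_0^t+\re\int_0^t(\widetilde F-\beta Z'|\Theta Z).
\]
As $\eta\Theta\le1$, $\eta\Theta^2\le A$ and $\Theta^2\le A\Theta$, it follows that $\int(AZ|\Theta Z)\lesssim Y^2$. Finally $(AZ|\Theta Z)=|AZ^\sharp|_0^2+\eta^{-1}|Z^\flat|_1^2\ge|Z|_1^2$, which proves part (2).
\end{proof}

\section{Global well-posedness of the system \eqref{S} in the subcharacteristic regime}\label{sec3}

\begin{proof}[Proof of Theorem \ref{th1}, part (1), when $\delta_\sigma=\delta^{\rm p}>\delta^{\rm h}$]
In this case $\e>0$ and $s<1$. Writing $\fH=\fH_a(W)$, we assume
\begin{equation}\label{small}
0<\fH\le c\,\e^{1-s},\qquad\sqrt\eta\,\fH\le c\,\e .
\end{equation}
After increasing $b$, we may suppose that $sa<b$. We shall repeatedly use
\begin{equation}\label{conc}
(r_1+r_2)^s\le r_1^s+s\,r_2^s\qquad\text{for }0\le r_2\le r_1 .
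\end{equation}

\noindent{\bf Step 1. Local theory.}
By \eqref{bil}, $|N(W,\widetilde W)|_0\le2\e^{-1}|W|_1*|\widetilde W|_1$. Let $\mathsf N_a(I)=\|e^{a|\xi|^s}\sup_I\cE[W]\|_\cB$. For $I=[t_0,t_0+\tau]$ with $\tau\le1$, Lemma \ref{lem21}, \eqref{conc} and \eqref{alg} give
\[
\mathsf N_a(I)\lesssim\mathsf N_a(\{t_0\})+\e^{-1}\tau^{\f12}\,\mathsf N_b(I)\,\mathsf N_a(I).
\]
The corresponding bilinear estimates and the contraction principle provide a maximal solution on $[0,T^*)$, with $\mathsf N_a$ finite on compact intervals. It is unique among solutions with finite $\mathsf N_b$. The displayed inequality shows that $T^*=\infty$ if $\mathsf N_b([0,T^*))<\infty$.

For $T<T^*$ set
\[
X(T)=\Bigl\|e^{b|\xi|^s}\Bigl(\cE[W](0)+\|e^{\f t4}N(W,W)\|_{L^2(0,T;L^2_y)}\Bigr)\Bigr\|_\cB .
\]
This function is continuous, and $X(0)=\fH$. We shall prove that $X(T)\le2\fH$ implies $X(T)\le\f32\fH$. By Lemma \ref{lem21}(2), this gives $T^*=\infty$ and \eqref{bound}.

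\noindent{\bf Step 2. An energy with a larger radius.}
Assume $X(T)\le2\fH$. Let $\phi_0(t)$, $\phi^\sharp(t)$ and $\phi^\flat(t)$ be the norms in $L^1(e^{b|\xi|^s}d\xi)$ of $|W|_1$, $|AW^\sharp|_0$ and $|W^\flat|_1$. Lemma \ref{lem21}(2) gives
\begin{equation}\label{phis}
\phi_0(t)\lesssim\fH e^{-\f t4},\qquad\int_0^T\phi^\sharp\,dt\lesssim\fH,\qquad\int_0^T(\phi^\flat)^2dt\lesssim\eta\fH^2 .
\end{equation}
Fix $b<\rho_1<\rho_0<a$. For a constant $K$ to be chosen, put
\[
\rho(t)=\rho_0-K\int_0^t\bigl(\phi_0+\e^{s-1}\phi^\sharp\bigr)dt',\qquad\varpi(t,\xi)=|\xi|e^{\rho(t)|\xi|^s}.
\]
By \eqref{small} and \eqref{phis}, $\rho\ge\rho_1$ on $[0,T]$ if $Kc$ is small. Let
\[
E=\tfrac12|W|_0^2+\eta\re(W|\p_tW)+\eta^2|\p_tW|_0^2+\eta|W|_1^2 ,
\]
so that $\f14|W|_0^2\le E\lesssim\cE[W]^2$. Write $N=N(W,W)$. Testing \eqref{abs} with $W+2\eta\p_tW$, we obtain
\[
\p_tE+\eta|\p_tW|_0^2+|W|_1^2=-\re(N|W+2\eta\p_tW).
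\]
We introduce
\[
\mathsf Y=\int\varpi^2E\,d\xi,\qquad\mathsf D=\int\varpi^2|W|_1^2\,d\xi,\qquad\mathsf Z=\int|\xi|^s\varpi^2|W|_0^2\,d\xi .
\]
These quantities are finite because $\rho_0<a$, and
\begin{equation}\label{Y}
\mathsf Y'+\mathsf D+\tfrac12|\rho'|\,\mathsf Z\le|I|+\eta\int\varpi^2|N|_0^2\,d\xi,\qquad I=\re\int\varpi^2(N|W)\,d\xi .
\end{equation}
By \eqref{conc} and Young's inequality, the last term of the inequality is at most $C\eta\e^{-2}\phi_0^2\,\mathsf D\lesssim c^2\mathsf D$.

\noindent{\bf Step 3. The estimate of $I$.}
The field $(u,v)$ is real and divergence free, and it vanishes on the walls. Hence $\re\int(N(W,\varpi W)|\varpi W)\,d\xi=0$. Writing $\xi=\xi_1+\xi_2$, we get
\[
I=\re\iint\varpi(\xi)\bigl(\varpi(\xi)-\varpi(\xi_2)\bigr)\bigl(i\xi_2u(\xi_1)W(\xi_2)+v(\xi_1)\p_yW(\xi_2)\,\big|\,W(\xi)\bigr)\,d\xi_1d\xi_2 .
\]
In each term below, the factor with the lower frequency is taken in $L^1_\xi$ and the other two in $L^2_\xi$. Powers of the lower frequency are harmless because $sa<b$.

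\noindent$\bullet$ \underline{The region $|\xi_1|\le|\xi_2|$.}
The mean value theorem and \eqref{conc} give
\[
|\varpi(\xi)-\varpi(\xi_2)|\lesssim|\xi_1|e^{sa|\xi_1|^s}\,\f{1+|\xi_2|^s}{|\xi_2|}\,\varpi(\xi_2).
\]
The inner product is bounded by
\[
\bigl(|\xi_2||W(\xi_1)|_1|W(\xi_2)|_0+|\xi_1||W(\xi_1)|_0|W(\xi_2)|_1\bigr)|W(\xi)|_0 .
\]
For the first term we use $|\xi_2|^s\le|\xi_2|^{s/2}(|\xi|^{s/2}+|\xi_1|^{s/2})$. For the second we use $\xi_1^2(1+|\xi_2|^s)/|\xi_2|\le|\xi_1|+|\xi_1|^{1+s}$. This region therefore contributes at most $C\phi_0(\mathsf D+\mathsf Z)$.

\noindent$\bullet$ \underline{The region $|\xi_2|\le|\xi_1|$.}
Here $|\varpi(\xi)-\varpi(\xi_2)|\le2\varpi(\xi_1)e^{sa|\xi_2|^s}$. The term containing $u(\xi_1)$ contributes at most $C\phi_0\mathsf D$. For the other term, note that
\[
|v(\xi_1)|_0\le\min(|\xi_1|,\e^{-1})|W(\xi_1)|_0\le\e^{s-1}|\xi_1|^s|W(\xi_1)|_0 .
\]
We split $W(\xi_2)=W^\sharp+W^\flat$ and apply \eqref{stokes} to the first part. This gives
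\begin{align*}
\bigl|\bigl(v(\xi_1)\p_yW(\xi_2)\big|W(\xi)\bigr)\bigr|\lesssim{}&\e^{s-1}|\xi_1|^s|W(\xi_1)|_0\,(1+\xi_2^2)|AW^\sharp(\xi_2)|_0\,|W(\xi)|_0\\
&+\e^{-1}|W(\xi_1)|_0\,|W^\flat(\xi_2)|_1\,|W(\xi)|_1 .
\end{align*}
We distribute $|\xi_1|^s$ as in the first region, and arrive at
\[
|I|\lesssim\phi_0(\mathsf D+\mathsf Z)+\e^{s-1}\phi^\sharp(\mathsf Z+\mathsf Y)+\e^{-1}\phi^\flat\,\mathsf Y^{\f12}\mathsf D^{\f12}.
\]

\noindent{\bf Step 4. Conclusion.}
We choose $K$ large and then $c$ small. Then \eqref{Y} becomes
\[
\mathsf Y'+\tfrac12\mathsf D\lesssim\bigl(\e^{s-1}\phi^\sharp+\e^{-2}(\phi^\flat)^2\bigr)\mathsf Y .
\]
By \eqref{small} and \eqref{phis}, the coefficient on the right has a bounded integral. Since $\mathsf Y(0)\lesssim\fH^2$, Gronwall's lemma gives $\int_0^T\mathsf D\,dt\lesssim\fH^2$. It follows that
\[
\bigl\|e^{b|\xi|^s}|\xi|\,\|W\|_{L^2(0,T;H)}\bigr\|_\cB\lesssim\fH .
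\]
Indeed, for $|\xi|\le1$ this is Lemma \ref{lem21}(2). For $|\xi|\ge1$ it follows from $\rho\ge\rho_1>b$ and the Cauchy-Schwarz inequality. Now \eqref{bil} and \eqref{alg} give $X(T)\le\fH+C\fH^2\le\f32\fH$. This completes the proof of part (1).
\end{proof}

\section{Norm inflation above the threshold}\label{sec4}

By a \emph{shear flow} we mean a real solution $U(t,y)$ of $\cD U=\p_y^2U$, with Dirichlet conditions and $\eta\p_tU(0)=0$, whose datum $U_0\in H^2\cap H^1_0$ is odd about $y=\f12$. The $j$-th sine coefficient of $U(t)$ is that of $U_0$ times $f_j(t)$, where $\cD f_j+j^2\pi^2f_j=0$, $f_j(0)=1$ and $\eta f_j'(0)=0$. The energy inequality and Duhamel's formula for $f_j'$ give
\begin{equation}\label{fj}
|f_j|\le1,\qquad|f_j'(t)|\le j^2\pi^2\min(1,t/\eta).
\end{equation}
At the frequency $k>0$, with $\alpha=\e k$, the linearization of \eqref{abs} at $U$ is
\begin{equation}\label{OS}
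\cD w+Aw+ikR[U]w=0,\qquad R[U]J\phi=P\bigl(UJ\phi-(\phi\,\p_yU,0)\bigr).
\end{equation}
Note that $\|R[U]\|\le2|\p_yU|_0$. We denote by $\|\cG\|$ the norm of the solution operator of \eqref{OS} from time $0$ to time $T$, for the energy $\cE$.

\begin{prop}\label{prop41}
Consider a sequence of parameters $(\e,\eta,\delta,k,T)$. Put $m=\delta k$, and let $\Lambda>0$ solve $\eta\Lambda^2+\Lambda=m$. Assume that $m\to\infty$, $T\to0$, $\Lambda T/\log m\to\infty$, and that one of the following holds:
\[
{\rm(I)}\ \ \alpha\to0;\qquad\qquad{\rm(II)}\ \ \alpha\to\infty,\quad\eta m\to\infty,\quad\alpha^2/m\to0 .
\]
Then, along a subsequence, there are shear flows with $|U_0'|_0\le C\delta$ and $\|\cG\|\ge e^{\Lambda T/2}$. The constant $C$ is absolute.
\end{prop}

\begin{lem}\label{lem41}
Let $k,d>0$ and $T\le1$, and let $U$ be a shear flow with $|U_0'|_0\le d$. Then \eqref{S} has a global solution, whose data have compact spectrum in $x$, such that
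\[
0<\fH_a(W)\le Cd,\qquad\|\cE[W](T)\|_\cB\ge C^{-1}d\,e^{-ak^s}\|\cG\| .
\]
The constant $C$ is absolute.
\end{lem}

Both statements are proved below. We first show that they imply the theorem.

\begin{proof}[Proof of Theorem \ref{th1}, part (2)]
Suppose that the assertion fails for some $M$. Then for each $n$ there is a pair $(\e,\eta)$ for which it fails with $C_M=n^2$. We set $\delta=n\delta_\sigma(\e,\eta)$ and $T=n^{-1/8}$. We choose $k$ as follows, and estimate $\Lambda$ by \eqref{Lam2}.

(a) Let $\e\ge\eta^{\sigma/2}$, so that $\delta=n\e^{1-s}$. Take $k=n^{-1/2}\e^{-1}$. Then $\alpha=n^{-1/2}$ and $m=n^{1/2}\e^{-s}$. Since $\eta\le\e^{s}$, we have $\Lambda\ge\f12n^{1/4}\e^{-s}$.

In the remaining cases $\e<\eta^{\sigma/2}$, so that $\delta\ge n\e\eta^{-1/2}$ and $\delta\ge n\delta^{\rm h}$.

(b) Let $\sigma\ge2$. Take $k=n^{-1/2}\delta\e^{-2}$. Then $\alpha\ge n^{1/2}$, $\eta m\ge n^{3/2}$ and $\alpha^2/m=n^{-1/2}$. Moreover $k^s\ge\e^{-s}$, and
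\[
2\Lambda\ge n^{-\f14}\f{\delta}{\e\sqrt\eta}=n^{-\f14}\Bigl(\f\delta{\delta^{\rm h}}\Bigr)^{1-s}\Bigl(\f{\delta}{\e^2}\Bigr)^s\ge n^{\f14}k^s .
\]

(c) Let $\sigma<2$. Take $k=\ell/(\eta\delta)$, where $\ell=n^{1/2}$ if $\e/(\eta\delta)\le n^{-3/4}$, and $\ell=n$ otherwise. Then $\eta m=\ell$, $\Lambda\ge\f12n^{1/4}\eta^{-1}$ and $k^s\le\eta^{-1}$. In the first alternative $\alpha\le n^{-1/4}$. In the second, $\alpha\ge n^{1/4}$ and $\alpha^2/m=n\e^2/(\eta\delta^2)\le1/n$.

In all cases $m\ge n^{1/2}$ and $\Lambda\ge\f12\sqrt m$. Hence
\[
\Lambda T\ge\tfrac12m^{\f14},\qquad\Lambda T\ge\tfrac12n^{\f18}\max(k^s,\Gamma),
\]
and (I) or (II) holds along a subsequence. Proposition \ref{prop41} and Lemma \ref{lem41} give global solutions with $0<\fH_a(W)\le Cn\delta_\sigma$ and
\[
\|\cE[W](T)\|_\cB\ge C^{-1}e^{\f12\Lambda T-ak^s}\fH_a(W)\ge e^{M\Gamma}\fH_a(W)
\]
for large $n$ in a subsequence. This contradicts the choice of $(\e,\eta)$.
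\end{proof}

\begin{proof}[Proof of Lemma \ref{lem41}]
Choose data for \eqref{OS} with energy $1$ whose solution has energy at least $\f34\|\cG\|$ at time $T$. For $\xi$ near $k$, let $w_\xi$ solve \eqref{OS} at the frequency $\xi$, with the same initial stream functions. These solutions have bounded energy on $[0,T]$. By weak compactness and uniqueness, their states at each time depend weakly continuously on $\xi$. So for $\ell$ small and $\xi\in[k,k+\ell]$,
\[
\tfrac12\le\cE[w_\xi](0)\le2,\qquad\cE[w_\xi](T)\ge\tfrac12\|\cG\| .
\]
Let $w$ be the real field given for $\xi>0$ by
\[
w(t,\xi)=d\,e^{-ak^s}(k\ell)^{-\f12}{\bf 1}_{[k,k+\ell]}(\xi)\,w_\xi(t).
\]
The function $(k\ell)^{-1/2}{\bf 1}_{[k,k+\ell]}$ has $\cB$ norm comparable to $1$, while its $L^1$ norm is $(\ell/k)^{1/2}$.

Fix a real function $\chi$ with $\widehat\chi\in C_c^\infty$ and $\chi(0)=1$. Let $\overline W$ be the field with stream function $\chi(x/L)\int_0^yU\,dy'$. For large $L$ it satisfies $\cE[\overline W]\lesssim dL|\widehat\chi(L\xi)|$. We put $\widetilde W=\overline W+w$, and we take first $\ell$ small and then $L$ large. The two spectra are disjoint, so $\widetilde W$ satisfies both inequalities of the lemma.

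We apply Proposition \ref{prop21} with $b=0$ and $\delta=C'd$. The phase \eqref{Lam} tends to $0$ on the spectrum of $\overline W$ as $L\to\infty$, and the $L^1_\xi$ norms of $w$ tend to $0$ with $\ell$. By part (3) of the proposition, on $[0,T]$ we thus have $\|h_0\|_{L^1}+\|[\widetilde W]\|_{L^1}\le Cd$, with $C$ independent of $C'$. For $C'$ large, part (1) gives a global solution $W$ with the data of $\widetilde W$, and part (2) applies with $K$ independent of $\ell$ and $L$.

It remains to show that the force $F$ generated by $\widetilde W$ is small. Its spectrum lies in a fixed compact set, and it consists of four terms.
\begin{itemize}
\item The term $(\cD+A)\overline W$ is $O(L^{-2})$ by \eqref{resid}.
\item The term $PN(\overline W,\overline W)$ is $O(L^{-1})$ by \eqref{bil}.
\item The term $PN(w,w)$ is $O(\ell^{1/2})$ by \eqref{bil} and \eqref{alg}.
\item The term $PN(\overline W,w)+PN(w,\overline W)-i\xi R[U]w$ tends to $0$ in $L^2_{t,\xi,y}$ as $L\to\infty$, because $L\widehat\chi(L\xi)$ is an approximate identity supported in $|\xi|\lesssim1/L$.
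\end{itemize}
Hence $\limsup_{L\to\infty}\|\{F\}\|_\cB=O(\ell^{1/2})$, and $\|\cE[W-\widetilde W](T)\|_\cB$ can be made arbitrarily small.
\end{proof}

The shear flow depends on time, so we need a form of spectral instability that survives small changes of the coefficients. Let $\sA\ge0$ be self-adjoint in $H$ with compact resolvent. Consider
\begin{equation}\label{ode}
\vk z''+\pp(\tau)z'+\sA z+B(\tau)z=0,\qquad \sE^2=\vk|z'|_0^2+|\sA^{\f12}z|_0^2+|z|_0^2 ,
\end{equation}
where $\pp$ is real and $B$ is continuous with values in the bounded operators. We compare it with the pencil $\sP(\lambda)=\vk\lambda^2+\pp_0\lambda+\sA+B_0$. Here $\vk\in[0,1]$, $\pp_0\in[0,2]$ and $\vk+\pp_0\ge1$.

\begin{lem}\label{lem42}
For every $K\ge1$ there exist $\theta,C>0$ with the following property. Let $G\ge1$ be bounded and self-adjoint, let $|\gamma|\le K$ and $S\ge0$, and assume:
\begin{enumerate}
\item[(i)] $\|G^{-\f12}B_0G^{-\f12}\|\le K$ and $\|\pp-\pp_0\|_{W^{1,\infty}(\R)}+\sup_\tau\|G^{-\f12}(B-B_0)G^{-\f12}\|\le\theta$.
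\item[(ii)] On the line $\re\lambda=\gamma$, $\|(G+|\lambda|)^{\f12}\sP(\lambda)^{-1}(G+|\lambda|)^{\f12}\|\le K$.
\item[(iii)] There are $\lambda_0$ and $z_0\in D(\sA)$ with $|\lambda_0|\le K$, $\re\lambda_0\ge\gamma+1/K$, $|z_0|_0=1$, $|G^{\f12}z_0|_0\le K$ and $|\sP(\lambda_0)z_0|_0\le\theta$.
\item[(iv)] Solutions of \eqref{ode} satisfy $\sE(\tau')\le K_1\sE(\tau)$ whenever $\tau\le\tau'$ both lie in $[-1,0]$ or both lie in $[S,S+1]$.
\end{enumerate}
Then \eqref{ode} has a solution with $\sE(S)\ge\bigl(CK_1^2\|G\|\bigr)^{-1}e^{\gamma S}\,\sE(0)>0$.
\end{lem}

The proof is given in Appendix \ref{appB}. When we use this lemma, the coefficients are given on $[0,S]$, and we extend them continuously by constants. Since $\sP(\lambda)$ is Fredholm of index zero, (ii) reduces to an a priori estimate.

\begin{proof}[Proof of Proposition \ref{prop41}]
{\bf Case (I).} Let $V_0\in C_c^\infty(0,1)$ be odd about $\f12$, with $|V_0|\le1$. Put
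\[
D(\zeta)=\int_0^1\f{dy}{(\zeta+iV_0)^2},\qquad\zeta\notin i[-1,1].
\]
For real $\zeta$ we have $D(\zeta)=\int(\zeta^2-V_0^2)(\zeta^2+V_0^2)^{-2}dy$, so $D(1)>0$. We fix $V_0$ with $|V_0|=1$ on a set so large that $D(0.9)<0$. Then $D(\zeta_0)=0$ for some $\zeta_0\in(0.9,1)$. The solutions of
\begin{equation}\label{ray}
(\zeta+iV_0)\phi'-iV_0'\phi=\text{constant},\qquad\phi(0)=0,
\end{equation}
are the multiples of $(\zeta+iV_0)\int_0^y(\zeta+iV_0)^{-2}dy'$. So \eqref{ray} has a nonzero solution in $H^1_0$ if and only if $D(\zeta)=0$.

Let $U=\delta V$ be the shear flow with datum $\delta V_0$. In the variable $\tau=\Lambda t$, equation \eqref{OS} takes the form \eqref{ode} with
\[
\vk=\eta\Lambda^2/m,\quad\pp=\pp_0=1-\vk,\quad\sA=m^{-1}A,\quad B=iR[V],\quad S=\Lambda T .
\]
We take $G=1$ and $B_0=iR[V_0]$. By \eqref{fj}, $\|B-B_0\|\lesssim T\to0$, which gives (i). Condition (iv) holds with a fixed $K_1$, because
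\[
(\sE^2)'\le-2(1-\vk)|z'|_0^2+C|z|_0|z'|_0\lesssim\sE^2 .
\]

Let $\zeta(\lambda)=\vk\lambda^2+(1-\vk)\lambda$, and let $\lambda_0\in[\zeta_0,1]$ solve $\zeta(\lambda_0)=\zeta_0$. Let $\phi\in C_c^\infty$ be close in $H^1$ to a normalized solution of \eqref{ray} with $\zeta=\zeta_0$. Since $P(1,0)=0$, $\alpha\to0$ and $m\to\infty$, the vector $z_0=J\phi/|J\phi|_0$ eventually satisfies $|\sP(\lambda_0)z_0|_0\le\theta$, for any prescribed $\theta$. This gives (iii) for all $\gamma\in[0.8,0.85]$.

We turn to (ii). Let $\lambda=\gamma+i\omega$ with such a $\gamma$. Then $|\im\zeta(\lambda)|=|\omega|(1+(2\gamma-1)\vk)\ge|\omega|$. For large $|\omega|$, (ii) follows by taking the imaginary part of $(\sP(\lambda)z|z)$. Next, if $\re\zeta(\lambda)\le0$, then $\vk\omega^2\ge\gamma^2$, and hence $|\im\zeta(\lambda)|\ge2\gamma\sqrt{2\gamma-1}>1$. Thus, for every $\vk\in[0,1]$, the point $\zeta(\lambda)$ lies outside
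\[
\Sigma=\{\re\zeta\le0,\ |\im\zeta|\le1\}.
\]
We pass to a subsequence along which $\vk$ converges. As $D$ has countably many zeros, we can fix $\gamma$ so that $D(\zeta(\lambda))\neq0$ on the line $\re\lambda=\gamma$ for the limiting $\vk$.

Suppose that (ii) fails for bounded $\omega$. Then along a subsequence there are $z=J\phi$ and $\lambda$ on this line with $|z|_0=1$, $\sP(\lambda)z\to0$ and $\zeta(\lambda)\to\zeta$, where $\zeta\notin\Sigma$ and $D(\zeta)\ne0$. We may assume that $\phi$ converges weakly in $H^1_0$, hence uniformly. Testing with $J\chi$, $\chi\in C_c^\infty$, shows that the limit solves \eqref{ray}. So it vanishes, and therefore
\[
\zeta+m^{-1}|z|_1^2+i\int_0^1V_0|z|^2dy\longrightarrow0 .
\]
This forces $\zeta\in\Sigma$, a contradiction.

Lemma \ref{lem42} now applies. Since $m^{-1}\cE^2\le\sE^2\le2\cE^2$, it gives $\|\cG\|\ge C^{-1}m^{-1/2}e^{0.8\Lambda T}$, which eventually exceeds $e^{\Lambda T/2}$.

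\medskip
\noindent{\bf Case (II).} Let $V=\sin2\pi y$, $f=f_2$ and $R=R[V]$. For $\beta\in\mathbb C$, let $\cG_\beta$ be the solution operator on $[0,T]$ of
\begin{equation}\label{beta}
\cD w+Aw=\beta mf(t)Rw .
\end{equation}
For $\beta=-i\beta'$ with $\beta'$ real, this is \eqref{OS} for the shear flow $U=\beta'\delta fV$. Put $h=m^{-1/2}$ and $S=T/\sqrt\eta$, so that $S/h\ge\Lambda T$. We claim that, along a subsequence,
\begin{equation}\label{claim}
\log\|\cG_1\|\ge(1-o(1))\,S/h .
\end{equation}

Assume \eqref{claim} for the moment. The map $\beta\mapsto\cG_\beta$ is entire, so $\varphi(\beta)=\f hS\log^+\|\cG_\beta\|$ is subharmonic. For solutions of \eqref{beta}, the logarithmic derivative of $\cE^2+|\beta|m|w|_0^2$ is at most $C(|\beta|m/\eta)^{1/2}$. Since $\log m=o(S/h)$, this gives $\varphi(\beta)\le1+C|\beta|^{1/2}$ with $C$ absolute. Poisson's inequality in the right half-plane therefore applies:
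\[
1-o(1)\le\varphi(1)\le\f1\pi\int_\R\f{\varphi(-i\beta')}{1+\beta'^2}\,d\beta' .
\]
For a large absolute constant $C_0$, the range $|\beta'|\ge C_0$ contributes at most $\f14$. Hence $\varphi(-i\beta')\ge\f12$ for some $|\beta'|\le C_0$, which proves the proposition. It remains to prove \eqref{claim}.

\noindent$\bullet$ \underline{The operator $Q=1-R$.}
For $z=(z_1,z_2)=J\phi$, we have
\[
(Qz|z)=\int(1-V)|z|^2dy+\int V'\phi\,\overline{\phi'}\,dy .
\]
The last integral has real part $2\pi^2\int V|\phi|^2dy$. For $\alpha\ge5$, one has $\f12\alpha^2(1-V)+2\pi^2V\ge1$. Also $V'^2\le8\pi^2(1-V)$. It follows that
\begin{equation}\label{sector}
\re(Qz|z)\ge\f12\int(1-V)|z|^2dy+|\phi|_0^2,\qquad|\im(Qz|z)|\le2\pi\re(Qz|z).
\end{equation}
Write $Q=Q_1+iQ_2$ with $Q_1,Q_2$ self-adjoint. Since $\phi=iz_2/\alpha$, we find $Q_2z=\f1{2\alpha}P(V'z_2,V'z_1)$. Thus
\begin{equation}\label{Q2}
\|Q_2\|\le\pi/\alpha,\qquad|Q_2z|_0\lesssim\alpha^{-1}(Q_1z|z)^{\f12}.
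\end{equation}

\noindent$\bullet$ \underline{Removal of the leading growth.}
We use the time $\tau=t/\sqrt\eta\in[0,S]$, and put $\nu=(\eta m)^{-1/2}\to0$. By \eqref{fj}, $f=1+o(1)$ and $|df/d\tau|\le4\pi^2\sqrt T=o(1)$. Let $r$ solve
\[
hr'=f-h^2\alpha^2-r^2-\nu r,\qquad r(0)>0,\quad r'(0)=0 .
\]
It stays between the extreme values of the positive zero of the right-hand side, so $r=1+o(1)$ on $[0,S]$. Differentiating gives $hr''+(2r+\nu)r'=df/d\tau$, so $r'=o(1)$. Substitute $w=z\exp(h^{-1}\int_0^\tau r)$ in \eqref{beta} with $\beta=1$. We obtain \eqref{ode} with
\[
\vk=h,\qquad\pp=2r+\nu,\qquad\sA=h(A-\alpha^2),\qquad B=h^{-1}fQ .
\]
We take $\pp_0=2$, $B_0=h^{-1}Q$ and $G=1+h^{-1}Q_1$. Then $\|G\|\lesssim h^{-1}$, and (i) follows from \eqref{sector}.

On the intervals in (iv), $\pp$ and $f$ are constant. Let $\mathsf K=\sA+h^{-1}fQ_1$. Testing \eqref{ode} with $2hz'+\pp z$ gives
\[
\f d{d\tau}\Bigl(h^2|z'|_0^2+h\pp\re(z'|z)+\f{\pp^2}2|z|_0^2+h(\mathsf Kz|z)\Bigr)+h\pp|z'|_0^2+\pp(\mathsf Kz|z)\le2|Q_2z|_0|z'|_0 .
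\]
By \eqref{Q2}, the right-hand side is absorbed when $\alpha$ is large. The quantity in parentheses lies between $C^{-1}h\sE^2$ and $C\sE^2$. So (iv) holds with $K_1=Ch^{-1/2}$.

\noindent$\bullet$ \underline{The limiting spectrum.}
Let $\sH=\sA+h^{-1}Q_1$ and $\sS=\sA+h^{-1}Q$. By \eqref{sector},
\[
(\sH z|z)\ge h|\p_yz|_0^2+C^{-1}h^{-1}\bigl|(y-\tfrac14)z\bigr|_0^2 .
\]
Comparison with the harmonic oscillator on $\R$ shows that the eigenvalues of $\sH$ satisfy $\mu_j\ge j/C$. The test function $\phi=\chi(h^{-1/2}(y-\f14))$, with $\chi\in C_c^\infty$, shows that $\mu_1\le C$. Again by \eqref{sector},
\begin{equation}\label{Sinv}
\sS^{-1}=\sH^{-\f12}(1+i\mathsf C)^{-1}\sH^{-\f12},\qquad\mathsf C=\mathsf C^*,\quad\|\mathsf C\|\le2\pi .
\end{equation}
We identify $H$ with $\ell^2$ through the eigenbasis $(e_j)$ of $\sH$. Then $\sS^{-1}$ differs from its $j\times j$ truncation by $O(j^{-1/2})$. Hence, along a subsequence, $\sS^{-1}$ converges in norm to a compact operator $\mathsf T$. Its singular values are $O(1/j)$, and its numerical range lies in $\{|\im\zeta|\le2\pi\re\zeta\}$. It is nonzero, since $\re(\sS^{-1}e_1|e_1)\ge\mu_1^{-1}(1+4\pi^2)^{-1}$.

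We now use the Keldysh-Lidskii theorem \cite[Chapter V, \S6]{GK}: if the numerical range of a compact operator lies in a sector with vertex $0$ and opening $\pi/p$, $p\ge1$, and its singular values are $o(j^{-1/p})$, then its root vectors are complete. Our sector has opening less than $\pi$, so the theorem applies with some $p>1$. As $\mathsf T$ is accretive, $\ker\mathsf T^2=\ker\mathsf T$. Therefore $\mathsf T$ has a nonzero eigenvalue $1/\mu_*$, with an eigenvector $e_*$.

Put $\lambda_0=-\mu_*/2$ and $z=\sS^{-1}e_*$. Then $z\to e_*/\mu_*$ and
\[
\sP(\lambda_0)z=h\lambda_0^2z-\mu_*z+e_*\to0,\qquad(Gz|z)\le|z|_0^2+\re(e_*|z).
\]
This gives (iii) for any fixed $\gamma<\re\lambda_0$. The spectrum of $\mathsf T$ is countable, so we can choose $\gamma$ such that $1+2\lambda\mathsf T$ is invertible on the line $\re\lambda=\gamma$.

\noindent$\bullet$ \underline{The resolvent estimate.}
Let $\lambda=\gamma+i\omega$, $\zeta=h\lambda^2+2\lambda$ and $\omega_0=1+16\pi|\gamma|$. For $|\omega|\le\omega_0$, the operators $(1+\zeta\sS^{-1})^{-1}$ are eventually uniformly bounded, and
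\[
\sP(\lambda)^{-1}=\sS^{-1}-\zeta\,\sS^{-1}(1+\zeta\sS^{-1})^{-1}\sS^{-1}.
\]
In this range, (ii) follows from \eqref{Sinv} and $G\lesssim\sH$.

For $|\omega|\ge\omega_0$, put $\Pi=|(\sP(\lambda)z|z)|$. Taking real and imaginary parts, we get for small $h$
\[
(\sH z|z)\le\Pi+(h\omega^2+2|\gamma|)|z|_0^2,\qquad|\omega||z|_0^2\le\Pi+h^{-1}|(Q_2z|z)| .
\]
If $h|\omega|\le\f1{8\pi}$, we bound the last term by $2\pi(\sH z|z)$ and obtain $|\omega||z|_0^2+(\sH z|z)\lesssim\Pi$. If $h|\omega|\ge\f1{8\pi}$, then \eqref{Q2} gives $|\omega||z|_0^2\le2\Pi$ for large $\alpha$, and moreover $\|G\|\lesssim|\omega|$. In both cases $((G+|\lambda|)z|z)\lesssim\Pi$, which implies (ii).

We may now apply Lemma \ref{lem42}. Since $\alpha\le1/h$, the quantities $\cE[w]$ and $\sE\exp(h^{-1}\int_0^\tau r)$ are comparable up to fixed powers of $h$. Consequently
\[
\log\|\cG_1\|\ge h^{-1}\int_0^Sr\,d\tau+\gamma S-O(\log m)=(1-o(1))\,S/h ,
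\]
which is \eqref{claim}.
\end{proof}

\section{The convergence to the hydrostatic systems}\label{sec5}

\begin{proof}[Proof of Theorem \ref{th2}]
We may assume $\eta^{\sigma-1}>0$. Fix $b<b_1<b_2<a$. As in Section \ref{sec2}, choose $\delta=c'\eta^{\sigma-1}$ so that the phase \eqref{Lam} satisfies $2\Lambda\le(b_1-b)|\xi|^s$ for every $\e$. We apply Theorem \ref{th1}(1) with the radius $b_2$. Any power of $|\xi|$ can then be absorbed in the gap between $b_1$ and $b_2$.

Let $\psi$ be the stream function of $(u,v)=(u^{0,\eta},v^{0,\eta})$, and let $W^0=(u,0)$. Let $n_1$ and $n_2$ be the Fourier transforms of $u\p_xu+v\p_yu$ and $u\p_xv+v\p_yv$. Let $Y$ be the quantity of Lemma \ref{lem21}(2) for $W^0$, with $\alpha=0$. Both $|n_1|_0$ and $|n_2|_0$ are bounded by a constant times the convolution square of $(1+\xi^2)|\p_yu|_0$. Hence
\begin{equation}\label{Yb}
\bigl\|(1+\xi^4)e^{b_1|\xi|^s}\bigl(Y+\|e^{\f t4}n_2\|_{L^2_{t,y}}\bigr)\bigr\|_\cB\lesssim\fH^0 .
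\end{equation}
We shall also use the following estimate, which is proved at the end of this section:
\begin{equation}\label{trace}
\|e^{\f t4}\cD\psi\|_{L^2_{t,y}}\lesssim Y .
\end{equation}

{\bf Part (1).} By \eqref{resid}, the field $\widetilde W=(u,\e v)$ solves \eqref{abs} with an additional force $F$ given by
\[
(F|J\chi)=\e^2\bigl(\xi^2(\cD\psi-2\p_y^2\psi+\e^2\xi^2\psi)+i\xi n_2\,\big|\,\chi\bigr).
\]
Since $|\chi|_0\le|J\chi|_0$, it follows from \eqref{Yb}, \eqref{trace} and Lemma \ref{lem21}(2) that $\|\{F\}\|_\cB\lesssim\e^2\fH^0$. The energy of $\widetilde W$ is at most $1+\xi^2$ times that of $W^0$. So, by Proposition \ref{prop21}(3), the smallness assumptions of Proposition \ref{prop21}(2) hold when $c$ is small. That proposition gives part (1).

{\bf Part (2).} By part (1), it suffices to compare $u^{0,\eta}$ with $u^{0,0}$ for $\eta>0$. Thus $\alpha=0$ from now on. Let $Z$ solve
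\[
\p_tZ+AZ=-PN(W^0,W^0),\qquad Z(0)=W^0(0).
\]
It satisfies Lemma \ref{lem21}(2) with $\eta=0$. We claim that
\begin{equation}\label{relax}
\sup_te^{\f t2}|W^0-Z|_0^2+\int_0^\infty e^{\f t2}|W^0-Z|_1^2\,dt\lesssim\eta Y^2 .
\end{equation}
On the spectral subspace $\{A>1/\eta\}$ we have $|z|_0^2\le\eta|z|_1^2$ and $|z|_1^2\le\eta|Az|_0^2$. There Lemma \ref{lem21}(2) bounds $W^0$ and $Z$ separately in the required way. On $\{A\le1/\eta\}$, the function $r=(W^0+\eta\p_tW^0-Z)^\sharp$ solves $\p_tr+Ar=\eta A(\p_tW^0)^\sharp$. Hence
\[
\p_t|r|_0^2+|r|_1^2\le\eta^2|(\p_tW^0)^\sharp|_1^2\le\eta|\p_tW^0|_0^2,\qquad|r(0)|_0^2\le\eta Y^2 .
\]
By Lemma \ref{lem21}(2), both $r$ and $\eta(\p_tW^0)^\sharp$ obey the bound \eqref{relax}. This proves the claim.

Now $Z$ solves the hydrostatic Navier-Stokes system with the additional force $F=PN(Z,Z)-PN(W^0,W^0)$. By \eqref{bil}, \eqref{Yb} and \eqref{relax}, $\|\{F\}\|_\cB\lesssim\sqrt\eta\,\fH^0$. Proposition \ref{prop21}(2) with $\e=\eta=0$ then bounds $Z-(u^{0,0},0)$ by $C\sqrt\eta\,\fH^0$. Together with \eqref{relax}, this proves part (2).
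\end{proof}

\begin{proof}[Proof of \eqref{trace}]
We use the Rellich multiplier, as in the theory of hidden boundary regularity for waves \cite{LLT}. By linearity and density, we may assume that $u=\p_y\psi$ is a finite sum of eigenfunctions. Then $\cD u-\p_y^2u=f+\kappa(t)$, where the force $f$ has zero mean in $y$. We test this equation with $(2y-1)\p_yu$. The term $\kappa(t)$ disappears because $\int_0^1u\,dy=0$, and we get
\begin{align*}
\tfrac12\bigl(|\p_yu(t,0)|^2+|\p_yu(t,1)|^2\bigr)={}&\eta\f d{dt}\re\bigl(\p_tu\big|(2y-1)\p_yu\bigr)+\eta|\p_tu|_0^2+|\p_yu|_0^2\\
&+\re\bigl(\p_tu-f\big|(2y-1)\p_yu\bigr).
\end{align*}
By Lemma \ref{lem21}(2), both traces are bounded by $CY$ in $L^2(e^{t/2}dt)$. The function $\cD\psi-\p_yu-\int_0^yf\,dy'$ is affine in $y$, and it equals $-\p_yu$ at $y=0$ and $y=1$. This gives \eqref{trace}.
\end{proof}

\appendix

\section{Functional framework}\label{appA}

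The norm $\cB$ satisfies
\begin{equation}\label{alg}
\|f\|_{L^1}+\bigl\||\xi|^{\f12}f\bigr\|_{L^2}\lesssim\|f\|_\cB,\qquad
\|f*g\|_\cB\lesssim\|f\|_{L^1}\|g\|_\cB+\|g\|_{L^1}\|f\|_\cB .
\end{equation}
The first inequality follows from the Cauchy-Schwarz inequality on each dyadic set $\mathcal C_j=\{2^j\le|\xi|<2^{j+1}\}$. For the second, note that $\xi_1+\xi_2\in\mathcal C_j$ forces $\max(|\xi_1|,|\xi_2|)\ge2^{j-1}$. Hence
\[
\|f*g\|_{L^2(\mathcal C_j)}\le\sum_{j'\ge j-1}\bigl(\|f\|_{L^1}\|g\|_{L^2(\mathcal C_{j'})}+\|g\|_{L^1}\|f\|_{L^2(\mathcal C_{j'})}\bigr),
\]
and it remains to multiply by $2^{j/2}$ and sum.

Next, $|J\psi|_1^2=|\psi''|_0^2+2\alpha^2|\psi'|_0^2+\alpha^4|\psi|_0^2$. Indicating the value of $\alpha$ by a subscript, we deduce that for $\psi(t),\chi\in H^2_0$, in the sense of forms,
\begin{equation}\label{resid}
\bigl((\cD+A_\alpha)J_\alpha\psi\big|J_\alpha\chi\bigr)=\bigl((\cD+A_0)J_0\psi\big|J_0\chi\bigr)+\alpha^2\bigl(\cD\psi-2\p_y^2\psi+\alpha^2\psi\big|\chi\bigr).
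\end{equation}

Finally, every $W\in D(A)$ satisfies
\begin{equation}\label{stokes}
\|\p_yW\|_{L^\infty_y}\lesssim(1+\alpha^2)|AW|_0 .
\end{equation}
Indeed, let $W=J\psi$ and $AW=(F_1,F_2)$. Then $\psi''''=2\alpha^2\psi''-\alpha^4\psi-F_1'+i\alpha F_2$. Since $|W|_1\le|AW|_0$, the $H^{-1}$ norm of $\psi''''$ and the $L^2$ norm of $\psi''$ are bounded by the right-hand side of \eqref{stokes}. So is the $H^1$ norm of $\psi''$, and \eqref{stokes} follows.

\section{The proof of Lemma \ref{lem42}}\label{appB}

\begin{proof}[Proof of Lemma \ref{lem42}]
All constants in this proof depend only on $K$. We translate time so that $S+1$ becomes $0$. Let $L^2_\gamma=e^{\gamma\tau}L^2(\R;H)$, and let $\widetilde z(\lambda)$ be the two-sided Laplace transform on the line $\lambda=\gamma+i\omega$. Define
\[
\|z\|_\pm^2=\int_\R\bigl|(G+|\lambda|)^{\pm\f12}\widetilde z(\lambda)\bigr|_0^2\,d\omega,\qquad
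\|z\|_X=\|z\|_++\|G\|^{-1}\|z'\|_{L^2_\gamma}.
\]
Write the operator in \eqref{ode} as $L_0+L_1$, where $L_0=\sP(\p_\tau)$ and $L_1z=(\pp-\pp_0)z'+(B-B_0)z$. Let $L_0^{-1}$ be the multiplier $\sP(\lambda)^{-1}$. By (ii),
\[
\|L_0^{-1}F\|_+\le K\|F\|_-,\qquad\|(L_0^{-1}F)'\|_{L^2_\gamma}\le K\|F\|_{L^2_\gamma}.
\]
By interpolation and duality, multiplication by a function in $W^{1,\infty}$ is bounded on $H^{-1/2}(\R;H)$. Hence (i) gives
\[
\|L_1z\|_-\le C\theta\|z\|_+,\qquad\|L_1z\|_{L^2_\gamma}\le C\theta\|G\|\,\|z\|_X .
\]
So $L_0^{-1}L_1$ has norm at most $C\theta$ on $X$.

Let $\chi$ be smooth, with $\chi=1$ for $\tau\le0$ and $\chi=0$ for $\tau\ge1$. Put $z^\circ=\chi e^{\lambda_0\tau}z_0$ and $F^\circ=\chi e^{\lambda_0\tau}\sP(\lambda_0)z_0$. By (iii), $\|z^\circ\|_X\le C$ and $\|F^\circ\|_{L^2_\gamma}\le C\theta$. For small $\theta$, the equation
\[
r=-L_0^{-1}\bigl(L_1(z^\circ+r)+F^\circ\bigr)
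\]
has a solution with $\|r\|_X\le C\theta$. Then $z=z^\circ+r$ satisfies $(L_0+L_1)z=L_0z^\circ-F^\circ$, which vanishes for $\tau<0$.

The function $F=L_0z$ satisfies $\|F\|_{L^2_\gamma}\le C\|G\|$, and
\[
|\sA^{\f12}\widetilde z|_0^2\le|\widetilde F|_0|\widetilde z|_0+C(\|G\|+|\lambda|^2)|\widetilde z|_0^2 .
\]
Therefore $\|e^{-\gamma\tau}\sE\|_{L^2(\R)}\le C\|G\|$. We can thus pick $\tau_0\in[-S-2,-S-1]$ with $\sE(\tau_0)\le C\|G\|e^{-\gamma S}$. Expanding in the eigenbasis of $\sA$ shows that $z$ is a finite energy solution of \eqref{ode} on $[\tau_0,0]$. On the other hand, for small $\theta$ we have $\int_{-1}^0|z|_0^2\,d\tau\ge1/C$. So $\sE(\tau_1)\ge1/C$ for some $\tau_1\in[-1,0]$.

Returning to the original time and using (iv), we obtain
\[
\sE(0)\le CK_1\|G\|e^{-\gamma S},\qquad \sE(S)\ge(CK_1)^{-1}.
\]
By uniqueness $\sE(0)>0$, and the lemma follows.
\end{proof}

\end{document}
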